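\documentclass[preprint,aps]{revtex4-2}
\usepackage{amsmath}
\begin{document}
\title{Onset and arrest of flow in a horizontally shaken granular bed:
Depth, Memory and Delay}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a continuum theory of the hysteretic liquefaction of a granular
bed shaken along a long channel. For a Coulomb material, the unsteady
flow is solved exactly over the whole cross section. The liquefied region
is a lens whose thickness, found in closed form, does not depend on
frequency. We then find the lowest acceleration $\Gamma_c$ at which flow
can persist. The formula is a bound for every rheology with a given
minimum friction and a given recovery of strength at rest, and an explicit
solution attains it. It follows that velocity weakening alone gives no
hysteresis under shaking, and that a gas flow which only relieves weight
cannot remove the hysteresis. Gradual weakening with slip delays the onset
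by a time proportional to $(\Gamma-\Gamma^*)^{-1}$, where $\Gamma^*$ is
the starting threshold. This is the measured exponent.
\end{abstract}
\maketitle

A collection of dry grains can carry a load like a solid or run like a
liquid, and the passage between these states is among the least understood
parts of granular mechanics (for reviews see references~\cite{reviews}).
More stress is usually needed to start a flow than to keep it going. For
avalanches and other slowly loaded flows, this hysteresis is now commonly
traced to a friction coefficient that falls with shear rate at low
rates~\cite{weakening}.

Horizontal shaking tests this picture severely, because the load reverses
twice per cycle. Tennakoon and Behringer~\cite{tb97,tkb99} found that a
surface layer of finite thickness $H$ liquefies when the dimensionless
acceleration $\Gamma$ passes a value $\Gamma^*$, and solidifies only at a
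lower value $\Gamma_c$. Neither threshold depended on frequency, and an
upward gas flow closed the gap between them. Metcalfe {\it et
al.}~\cite{metcalfe02} found that the gap closes when the gas carries
roughly $40\%$ of the weight. They also found transient times that diverge
at both thresholds, with exponent $1.00\pm0.06$ at onset. Aumaitre {\it et
al.}~\cite{aumaitre07} compared the thresholds of shallow layers with
avalanche angles.

The closest theory is the sliding-block model of
reference~\cite{metcalfe02}. There, a static and a dynamic friction
coefficient give a reversible transition, and hysteresis appears when the
coefficient is made to relax between the two. The idea that memory is
needed is thus due to that work. A block, however, has no internal flow.
It does not predict $H$, and it leaves open whether a bed, whose layers
need not reverse together, can stay in motion without any memory. The
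purpose of this paper is to treat the bed itself. We obtain its flow field
and thickness, an optimal stopping threshold for a broad class of
rheologies, and the exponent of the onset delay. The results are
analytical; no new experiments or simulations are reported.

The system is a long channel with cross section
$\Omega=\{|y|<W/2,\ 0<z<D\}$, where $z$ is the depth below the free
surface. It is displaced along its axis by $A\sin\omega t$, and
$\Gamma=A\omega^2/g$. We neglect end walls, take the flow to be along the
axis, and take the density $\rho$ to be constant and the pressure to be
$\rho gz$. Let $\theta=\omega t$. Let $u(y,z,\theta)$ be the velocity
relative to the channel in units of $g/\omega$, and let
$\rho g\boldsymbol\tau$ be the shear stress vector in the $(y,z)$ plane.
Momentum balance reads
\begin{equation}
\partial_\theta u=\Gamma\sin\theta-q,\qquad
q=-\nabla\cdot\boldsymbol\tau .
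\label{mom}
\end{equation}
Velocity fields are assumed bounded, with integrable gradient and square
integrable $\partial_\theta u$. Unmarked integrals are over $\Omega$.

In a {\it Coulomb bed} with coefficient $\mu$, the stress obeys
$|\boldsymbol\tau|\le\mu z$, and
$\boldsymbol\tau=\mu z\nabla u/|\nabla u|$ wherever there is shear. The
floor has coefficient $\mu$, and the side walls have coefficient $r\mu$,
where $r=\sin\varphi_w$ and $0<\varphi_w\le\pi/2$. In terms of
\[
J(v)=\int z|\nabla v|+r\int_{\rm sides}z|v|+D\int_{\rm floor}|v| ,
\]
this law has the standard variational form~\cite{duvaut}
\begin{equation}
\Big|\int qv\Big|\le\mu J(v)\ \ \hbox{for all }v,\qquad
\int qu=\mu J(u).
\label{law}
\end{equation}
By the Hahn--Banach theorem, the inequality holds exactly when $q$ comes
from stresses within the yield limits. The equality puts these stresses at
yield, opposing the motion, wherever there is shear or slip. Two solutions
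with the same $\mu(\theta)$ satisfy $\int(q_1-q_2)(u_1-u_2)\ge0$. Hence
$\int(u_1-u_2)^2$ cannot grow, and the initial state determines the flow.

The first result is the size and shape of the liquefied layer. Let $\mu$
have the constant dynamic value $\mu_d$, and put
\[
K=\Gamma/\mu_d,\qquad \theta_d=\arcsin(1/K),\qquad
\Gamma_m=\mu_d\sqrt{1+\pi^2/4}\approx1.86\,\mu_d .
\]

{\it Result I. Let $\mu_d<\Gamma<\Gamma_m$, and release a Coulomb bed from
rest at any phase $\theta_0\in[0,\pi/2]$. The material that moves in that
half cycle is exactly the lens above the curve (\ref{curve}) with $k=K$.
Its central thickness, assumed less than $D$, is}
\begin{equation}
H(K)=\frac{W(K+1)}{2}\left[\frac{K\sin\varphi_w}{K-\cos\varphi_w}
+\frac{2}{\sqrt{K^2-1}}\arctan\!\left(\sqrt{\frac{K+1}{K-1}}
\tan\frac{\varphi_w}{2}\right)\right]^{-1}.
\label{H}
\end{equation}

To prove this, we divide the bed into curved sheets, each of which moves as
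an independent sliding block. The method is the calibration technique used
for total variation flow~\cite{tv}. For $k>1$ and
$|\varphi|\le\varphi_w$, define the curve $(y,z)=(Y,Z)$ by
\begin{equation}
Y=\frac W2\,\frac{P(k,\varphi)}{P(k,\varphi_w)},\quad
Z=\frac{W}{2P(k,\varphi_w)(k-\cos\varphi)},\quad
P(k,\varphi)=\int_0^\varphi\frac{\cos\psi\,d\psi}{(k-\cos\psi)^2}.
\label{curve}
\end{equation}
(Ntovoris and Regis~\cite{ntovoris} used curves of this type to bound the
yielded region of a steady viscous flow between no-slip walls.) Since
$\partial_\varphi Z=-\tan\varphi\,\partial_\varphi Y$, the downward unit
normal is ${\bf n}=(\sin\varphi,\cos\varphi)$. The arc length $\sigma$
obeys $Z\,d\varphi/d\sigma=k-\cos\varphi$. Differentiation also verifies
that
\begin{equation}
(k^2-1)P=\frac{k\sin\varphi}{k-\cos\varphi}+\frac{2}{\sqrt{k^2-1}}
\arctan\!\left(\sqrt{\frac{k+1}{k-1}}\tan\frac\varphi2\right),
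\label{P}
\end{equation}
so that the greatest depth of the curve, $Z(k,0)$, is $H(k)$.

These curves do not cross. By symmetry, take $\varphi\ge0$. At fixed $y$,
the depth changes with $k$ at the rate
$G=\partial_kZ+\tan\varphi\,\partial_kY$, and
$\partial_\varphi G=\sec^2\!\varphi\,\partial_kY$. Let $m(\varphi)$ be the
mean of $1/(k-\cos\psi)$ over $0<\psi<\varphi$, weighted by the integrand
of $P$. Then $\partial_k\ln P=-2m$. The function $m$ is decreasing, and
$m(\varphi)\ge1/(k-\cos\varphi)$. Therefore
$\partial_kY=2Y[m(\varphi_w)-m(\varphi)]\le0$, and $G$ is smallest at the
wall. There $\tan\varphi\,\partial_kY\to0$; this holds also for
$\varphi_w=\pi/2$, where $\partial_kY$ vanishes quadratically. Thus
\[
G\ge Z(k,\varphi_w)\left[2m(\varphi_w)-\frac1{k-\cos\varphi_w}\right]>0 .
\]
The curves rise to the surface as $k\to1$, by Eq.~(\ref{P}). They sink
without limit as $k\to\infty$, because $P(k,\varphi_w)\le r/(k-1)^2$. Each
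point of $\Omega$ therefore lies on exactly one curve, and its label
$k(y,z)>1$ is a smooth function with gradient along ${\bf n}$.

The divergence of ${\bf n}$ is the curvature $d\varphi/d\sigma$, so that
$\nabla\cdot(z{\bf n})=\cos\varphi+z\,d\varphi/d\sigma=k$. At the side
walls the outward component of ${\bf n}$ is $r$. Multiplying by $|v|$ and
integrating by parts gives
\begin{equation}
\int k|v|=-\int z\,{\bf n}\cdot\nabla|v|+r\int_{\rm sides}z|v|
+D\int_{\rm floor}|v|\cos\varphi\ \le\ J(v).
\label{cal}
\end{equation}
Equality holds if $v$ is a nonnegative, nonincreasing function of $k$ that
vanishes on the floor.

We can now write down the flow. For later use we let $\mu$ vary
continuously in time. As long as $\Gamma\sin\theta\ge-\mu$ and the motion
does not reach the floor, the solution is $u=V(k(y,z),\theta)$, where
\begin{equation}
V(k,\theta)=\max_{\theta_0\le\theta'\le\theta}\
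\int_{\theta'}^{\theta}[\Gamma\sin\psi-k\mu(\psi)]\,d\psi .
\label{V}
\end{equation}
Indeed, $V$ is nonnegative, Lipschitz, and nonincreasing in $k$. The
gradient of $u$ is integrable by the coarea formula, since the curves
involved have bounded length. Where $V>0$, Eq.~(\ref{mom}) gives $q=k\mu$.
Almost everywhere that $V=0$, it gives $q=\Gamma\sin\theta$, which then
lies between $-\mu$ and $k\mu$. Thus $|q|\le k\mu$, and Eq.~(\ref{cal})
yields the inequality in Eq.~(\ref{law}). Also
$\int qu=\mu\int ku=\mu J(u)$, which is the equality.

For $\mu=\mu_d$, the sheets with $k\ge K$ never move, and all those with
$k<K$ are moving just after $\theta=\pi/2$. For
$\theta_d\le\theta<\pi-\theta_d$, let $\Phi(\theta)$ be the unique root in
$(\theta,2\pi)$ of
\begin{equation}
\Gamma(\cos\theta-\cos\Phi)=\mu_d(\Phi-\theta).
\label{Phi}
\end{equation}
This is the phase at which a block launched at $\theta$ comes to rest. It
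exceeds $\pi-\theta_d$, decreases with $\theta$, and increases with
$\Gamma$. The surface sheet, $k\to1$, stops last, at
$\Phi(\max\{\theta_0,\theta_d\})$. The condition
$\Phi(\theta_d)<\pi+\theta_d$ is equivalent to
$2\Gamma\cos\theta_d<\pi\mu_d$, that is, to $\Gamma<\Gamma_m$. (This is
the classical condition for a shaken block to stick between slips.) The
motion therefore ends while $\Gamma\sin\theta>-\mu_d$, so that
Eq.~(\ref{V}) is valid throughout. This proves Result I.

The lens depends on $\Gamma$, but not separately on $A$ or $\omega$. As
$K\to1$, Eq.~(\ref{H}) becomes
\begin{equation}
H\simeq\frac{W}{\pi}\sqrt{2(K-1)},
\label{sqrt}
\end{equation}
for any fixed wall friction $r>0$. By contrast, the width-averaged balance
used for heap flows~\cite{jop05}, with $\Gamma$ in place of the slope,
gives the linear law $H=W(K-1)/r$. Equation~(\ref{H}) becomes linear for
slippery walls, $r\to0$ at fixed $K$, and then gives half that value. The
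layer seen through a side wall is thinner than $H$ by the factor
$(K-1)/(K-\cos\varphi_w)$. As an illustration, take $K=1.2$ and the width
$W=1.93$ cm of reference~\cite{tb97}. Then $H=5.3$ mm for $r=1/2$, and
$H=4.4$ mm for $r=1$.

To treat the hysteresis, we drop the Coulomb law. The stress may now depend
in any way on shear rate, position and history, subject to two conditions.

(a) Friction during motion is at least $\mu_d$. That is,
$\boldsymbol\tau\cdot\nabla u\ge\mu_dz|\nabla u|$, slip on the floor is
opposed by a stress of at least $\mu_dD$, and the side walls do not assist
slip.

(b) A bed that is wholly at rest stays at rest as long as
$\Gamma|\sin\theta|\le\mu_s(t_r)$, where $t_r$ is the time for which it has
been resting.

The aging curve $\mu_s$ is continuous and nondecreasing, with
$\mu_s(0)\ge\mu_d$. Such curves are familiar in solid and granular
friction~\cite{aging}. We assume that the limit $\mu_\infty=\mu_s(\infty)$
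satisfies $\mu_d<\mu_\infty<\Gamma_m$, so that static friction exceeds
dynamic friction by less than about $86\%$. The simplest material in this
class will be called the {\it two-state bed}. It starts as soon as the
inequality in (b) fails, and it is a Coulomb bed with coefficient $\mu_d$
whenever any part of it moves. Define
\begin{equation}
\Gamma_c=\inf_{0<\alpha\le\pi/2}\ \frac{1}{\sin\alpha}
\left\{\mu_d^2\alpha^2+\left[\mu_s\!\left(\frac{\pi-2\alpha}{\omega}\right)
-\mu_d\,\alpha\cot\alpha\right]^2\right\}^{1/2}.
\label{Gc}
\end{equation}

{\it Result II. If $\Gamma<\Gamma_c$, every flow of every material obeying
(a) and (b) stops permanently after a finite time. If
$\Gamma_c<\Gamma<\Gamma_m$, a two-state bed deeper than $H(\Gamma/\mu_d)$
has a flow that persists forever, with exactly that thickness. A fully aged
two-state bed starts to flow at $\Gamma^*=\mu_\infty$.}

The proof begins by showing that all layers come to rest together twice
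per cycle. Put $F=\Gamma\sin\theta-\mu_d$. Let $w(\theta)\ge0$ be any
Lipschitz function with $w'\ge F$, and let $v=\max(u-w,0)$. The gradient of
$v$ is either $\nabla u$ or zero, and $v>0$ only where $u>0$. Condition (a)
and two integrations by parts therefore give
\[
\int qv\ \ge\ \mu_d\left[\int z|\partial_zv|+D\int_{\rm floor}v\right]
\ \ge\ \mu_d\int v .
\]
Consequently,
\begin{equation}
\frac12\frac{d}{d\theta}\int v^2\le(F-w')\int v\le0 .
\label{comp}
\end{equation}
If $u\le w$ at one instant, the same is true ever after. Suppose that
$u\le U$ at phase $\theta_1$, with $U\ge0$. We may then choose
\begin{equation}
w(\theta)=\max\left\{U+\int_{\theta_1}^\theta F\,d\psi,\ \
\max_{\theta_1\le\theta'\le\theta}\int_{\theta'}^\theta F\,d\psi\right\}.
\label{w}
\end{equation}
Since $F$ has negative mean, the first entry is negative after a finite
time. The second vanishes identically if $\Gamma\le\mu_d$. Otherwise it
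vanishes outside the window $\theta_d<\theta<\Phi(\theta_d)$, modulo
$2\pi$. The same argument applies to $-u$, with a shift of $\pi$. Thus all
flow stops if $\Gamma\le\mu_d$. If $\mu_d<\Gamma<\Gamma_m$, as we assume
from now on, the forward and backward windows are disjoint. After the
initial transient, the entire bed is at rest for
\begin{equation}
\Phi(\theta_d)\le\theta\le\pi+\theta_d\pmod\pi .
\label{rest}
\end{equation}

Next we follow the bed from one half cycle to another, measuring each phase
from the preceding zero of the drive. Suppose that in half cycle $n$ the
bed is still at rest at a phase $\theta_n\in[\theta_d,\pi/2]$.
Equation~(\ref{w}), with $U=0$ and $\theta_1=\theta_n$, shows that it is at
rest again from $\Phi(\theta_n)$ until $\pi+\theta_d$. By (b), it cannot
start in the next half cycle while the margin
\begin{equation}
B(\theta,\theta_n)=\mu_s\!\left(\frac{\theta+\pi-\Phi(\theta_n)}{\omega}
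\right)-\Gamma\sin\theta
\label{B}
\end{equation}
remains nonnegative. The function $B$ is nondecreasing in $\theta_n$: a
later start gives an earlier stop, a longer rest and a stronger bed. Let
$\Delta(\theta)=B(\theta,\theta)$, for $\theta_d\le\theta\le\pi/2$.

We claim that $\Delta$ is negative somewhere if and only if
$\Gamma>\Gamma_c$. Write $2\alpha=\Phi(\theta)-\theta$ for the duration of
slip, which is less than $\pi$, and put $s=\Gamma\sin\theta$.
Equation~(\ref{Phi}) is equivalent to
\begin{equation}
\Gamma\cos\theta=\frac{\mu_d\alpha-s\sin\alpha\cos\alpha}{\sin^2\alpha}.
\label{cos}
\end{equation}
Squaring and adding $s^2$ gives
\[
\Gamma=E(\alpha,s)\equiv
\frac{\sqrt{\mu_d^2\alpha^2+(s-\mu_d\alpha\cot\alpha)^2}}{\sin\alpha}.
\]
Since $\alpha\cot\alpha<1$, the function $E$ increases strictly with $s$
for $s\ge\mu_d$. With $S(\alpha)=\mu_s((\pi-2\alpha)/\omega)$, we have
$\Delta=S(\alpha)-s$ and $\Gamma_c=\inf E(\alpha,S(\alpha))$. Hence
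$\Delta<0$ implies $\Gamma>\Gamma_c$.

Conversely, suppose that $\Gamma>E(\alpha,S(\alpha))$ for some $\alpha$.
Choose $s>S(\alpha)$ with $E(\alpha,s)=\Gamma$. The relation
$\Gamma\sin\theta=s$ and Eq.~(\ref{cos}) then define a phase
$\theta\in(\theta_d,\pi-\theta_d)$ with $\Phi(\theta)=\theta+2\alpha$. If
$\theta\le\pi/2$, then $\Delta(\theta)<0$. If not, the earlier phase
$\pi-\theta$ has the same $s$ and a longer slip, so that
$\Delta(\pi-\theta)\le S(\alpha)-s<0$. This proves the claim.

Two simple bounds follow. The rest angle $\theta+\pi-\Phi(\theta)$ is less
than $\pi$, so that $\Delta(\pi/2)<0$ whenever $\Gamma>\mu_s(\pi/\omega)$.
For $\Gamma\le\mu_\infty$, the rest angle is at least $\Theta$, the length
of the interval (\ref{rest}) at $\Gamma=\mu_\infty$. Thus $\Delta\ge0$
whenever $\Gamma\le\mu_s(\Theta/\omega)$. By the claim,
\begin{equation}
\mu_s(\Theta/\omega)\ \le\ \Gamma_c\ \le\ \mu_s(\pi/\omega).
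\label{bounds}
\end{equation}
In particular, $\mu_d\le\Gamma_c<\Gamma_m$.

Now let $\mu_d<\Gamma<\Gamma_c$. At acceleration $\Gamma_c$ we have
$\Delta\ge0$, and lowering $\Gamma$ only lengthens the rest. Hence
\[
\Delta(\theta)\ge(\Gamma_c-\Gamma)\sin\theta\ge
\delta\equiv(\Gamma_c-\Gamma)\mu_d/\Gamma .
\]
For $\theta\le\theta_n$ we have $B(\theta,\theta_n)\ge\Delta(\theta)>0$.
For $\theta>\theta_n$ we have
$B(\theta,\theta_n)\ge\delta-\Gamma(\theta-\theta_n)$. We may therefore
take $\theta_{n+1}=\min\{\theta_n+\delta/\Gamma,\pi/2\}$. When this reaches
$\pi/2$, the bed withstands the peak of the drive. Its strength $\mu_s$
cannot decrease afterwards, so it never moves again. Once Eq.~(\ref{rest})
applies, the number of half cycles with any motion is at most
\begin{equation}
1+\frac{\pi\Gamma^2}{2\mu_d(\Gamma_c-\Gamma)} .
\label{life}
\end{equation}

Finally, let $\Gamma>\Gamma_c$, and choose $\theta_*$ with
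$\Delta(\theta_*)<0$. By Result I, a two-state bed that starts at
$\theta_n\in[\theta_d,\theta_*]$ moves over the full lens and stops exactly
at $\Phi(\theta_n)$. Since $B(\theta_*,\theta_n)\le\Delta(\theta_*)<0$, it
starts again at some $\theta_{n+1}\in[\theta_d,\theta_*]$, and so on
forever. A fully aged bed does not move if $\Gamma\le\mu_\infty$. If
$\Gamma>\mu_\infty$, it starts before the peak of every half cycle. This
completes the proof of Result II.

The two-state bed thus has a backward bifurcation whenever aging takes
longer than half a period. Its thickness jumps from zero to
$H(\mu_\infty/\mu_d)$ at $\Gamma^*$, and the flowing branch follows
Eq.~(\ref{H}) down to $\Gamma_c$. If $\Gamma_c>\mu_d$, the branch ends at
a finite thickness. Equation~(\ref{bounds}) shows that $\Gamma_c$ is the
static friction of a bed that has rested for a fraction of a period. For
logarithmic aging it therefore varies only logarithmically with $\omega$.

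If healing is slow, so that $\mu_s(\pi/\omega)=\mu_d$, then
$\Gamma_c=\mu_d$. Both thresholds are then independent of frequency, as
reported in reference~\cite{tb97}. In this case the flowing solution also
satisfies a purely local law, in which each element ages from the moment it
last sheared. The reason is that every point of the lens shears in every
half cycle, and extra strength outside the lens leaves the stresses
admissible.

Result II also rules out the usual explanation of hysteresis. Consider any
instantaneous friction law, monotonic in shear rate or not, with minimum
$\mu_d$ and static yield coefficient $\mu_\infty<\Gamma_m$. Then
$\mu_s\equiv\mu_\infty$, and Eq.~(\ref{bounds}) gives
$\Gamma_c=\mu_\infty$. No flow survives below the starting threshold,
although the same law can be hysteretic on an incline. The conclusion is
unchanged if there is memory but the strength recovers fully within the
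time $\Theta/\omega$. For $\mu_\infty=1.2\,\mu_d$, Eq.~(\ref{Phi}) gives
$\Theta\approx1.36$, or $0.22$ of a period. Hysteresis at $3$ Hz then
requires a memory longer than $70$ ms. This is about nine times the grain
time $\sqrt{d/g}$ for a diameter $d=0.6$ mm.

The effect of gas flow can be examined in the same way. Suppose that a
uniform upward flow carries a fraction $\chi<1$ of the weight and has no
other effect. The pressure on the grains becomes $(1-\chi)\rho gz$.
Dividing Eq.~(\ref{mom}) by $1-\chi$ restores the original problem, with
$\Gamma/(1-\chi)$ in place of $\Gamma$. For the two-state bed, therefore,
\begin{equation}
\Gamma^*(\chi)=(1-\chi)\Gamma^*(0),\qquad
\Gamma_c(\chi)=(1-\chi)\Gamma_c(0).
\end{equation}
Both thresholds fall, as observed, but their ratio and the jumps in $H$ do
not change. Reference~\cite{tb97} tentatively attributed the loss of
hysteresis to a reduction of static and dynamic friction. In the present
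theory, a proportional reduction of the two cannot close the loop at
$\chi\approx0.4$. The gas must have a further effect, for example on the
recovery of strength at rest.

The two-state bed weakens at once, and so it has no delay at onset. To
describe the delay, let the coefficient of a Coulomb bed be a smooth
decreasing function $\mu(\ell)$ of the total distance $\ell$ slid by the
surface. Take $\mu(0)=\Gamma^*$ and $\mu'(0)=-\kappa<0$, and neglect
healing during the transient.

{\it Result III. Let this bed be shaken from rest at
$\Gamma=(1+\epsilon)\Gamma^*$. As $\epsilon\to0^+$, the time needed to
liquefy a layer of any fixed, sufficiently small thickness is}
\begin{equation}
t_0=\frac{2\pi\omega}{9\kappa g}\,\frac1\epsilon
+O\!\left(\ln\frac1\epsilon\right).
\label{delay}
\end{equation}

By Eq.~(\ref{V}), the surface moves with velocity $V(1,\theta)$, so that
its slip is that of a Newmark block~\cite{newmark}. First hold
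$e=\Gamma-\mu$ fixed and small, and put $\xi=\theta-\pi/2$ and
$a=\sqrt{2e/\Gamma}$. The net force is $e-\Gamma\xi^2/2+O(e^2)$. To leading
order, $V=\Gamma(\xi+a)^2(2a-\xi)/6$ for $-a<\xi<2a$. Integration gives a
slip per half cycle of
\[
L(e)=\frac{9ge^2}{2\Gamma\omega^2}\,[1+O(e)] .
\]
Now let $\mu$ vary, and let $e_n$ be the value of $e$ at the start of half
cycle $n$. The velocity (\ref{V}) increases when $\mu$ is lowered. While
$e\le2e_n$, the slip in this half cycle is therefore at most $L(2e_n)$,
which changes $e$ by only $O(e_n^2)$. For small $e_n$ the value $2e_n$ is
thus never reached, and $e_{n+1}=e_n+O(e_n^2)$. The slip lies between
$L(e_n)$ and $L(e_{n+1})$. Also $\ell=O(e_n)$, so that
$\mu'=-\kappa+O(e_n)$. It follows that
\[
\frac1{e_{n+1}}=\frac1{e_n}-c+O(e_n),\qquad
c=\frac{9\kappa g}{2\Gamma\omega^2}.
\]
While $e_n$ is small, $1/e_n$ falls by at least $c/2$ per step, so the
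errors in $N$ steps sum to $O(\ln N)$. Starting from
$e_0=\epsilon\Gamma^*$, a fixed small $e$ is reached after
$N=1/(ce_0)+O(\ln\epsilon^{-1})$ half cycles. The thickness in half cycle
$n$ lies between the values of Eq.~(\ref{H}) for $K=\Gamma/(\Gamma-e_n)$
and $K=\Gamma/(\Gamma-e_{n+1})$. Hence $t_0=\pi N/\omega+O(1)$, which is
Eq.~(\ref{delay}).

The exponent in Eq.~(\ref{delay}) does not depend on the form of the
weakening law, and it agrees with the measured
$1.00\pm0.06$~\cite{metcalfe02}. The prefactor is predicted to be
proportional to $\omega$. For arrest, Eq.~(\ref{life}) also has the
measured exponent, but it is only an upper bound, and we have not derived
the observed arrest time.

Some caution is needed in applying these results to a real cell. End
walls, convection and segregation lie outside the theory.
Equation~(\ref{H}) neglects rate dependence, and Eq.~(\ref{sqrt}) must fail
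when $H$ is only a few grains. Condition (a) excludes creep at stress
ratios below $\mu_d$, such as nonlocal fluidity models allow. It also
excludes motion that begins as soon as the drive changes sign, which has
been seen in shallow layers~\cite{aumaitre07}. A direct test would be to
measure $\mu_d$, $r$ and $\mu_s(t_r)$ separately, since Eqs.~(\ref{H}) and
(\ref{Gc}) then contain no adjustable parameters.

In summary, a Coulomb bed shaken along a channel moves as a nested family
of sliding blocks, and this gives the liquefied region in closed form. For
$\Gamma<\Gamma_m$, any bed whose friction is at least $\mu_d$ comes wholly
to rest twice per cycle. Its hysteresis is therefore limited by the
strength it regains during these pauses, and Eq.~(\ref{Gc}) is the best
possible bound. Velocity weakening alone cannot produce the hysteresis, and
relief of weight alone cannot remove it. Weakening with slip yields the
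observed divergence of the onset time.

\end{document}
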